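\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newcommand{\St}{\mathbb{S}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Cy}{\mathcal{C}}
\newcommand{\sm}{\setminus}
\newcommand{\cx}{\le_{\mathrm{cx}}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}

\title{\textbf{Local thermodynamic uncertainty relations for the circulations of Markov chains}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The fluctuation theorem for a Markov chain is known to hold cycle by cycle. In this paper, we show that the thermodynamic uncertainty relation can be localized as well. For any subnetwork of a positive recurrent chain, the precision of a current carried by the cycles of the subnetwork is bounded by the entropy production of those cycles alone, however much is dissipated elsewhere. The bound holds for variances and for large deviations. The whole network gives the usual uncertainty relation, and a single cycle gives an inequality left open by Polettini, Falasco and Esposito. For a single cycle we also find the optimal result: its forming time dominates, in the convex order, that of the homogeneous ring with the same length, affinity and mean. Finally, we show that the relation fails for arbitrary linear combinations of circulations, and we give applications to partially observed systems and to enzymes.\\

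\noindent\textbf{Keywords}: uncertainty relation, circulation, loop erasure, convex order, nonequilibrium\\
\textbf{Classifications}: 60J27, 60J28, 60F10, 60E15, 82C05
\end{abstract}

\section{Introduction}

A molecular machine works by running through cycles of states. When it is modeled by a Markov chain, these cycles can be read off the trajectory by erasing loops as they appear. If $N^c_t$ counts the copies of a cycle $c$ erased by time $t$, then $N^c_t/t$ tends to a constant $J^c$, the circulation of $c$ \cite{Hill,QQ,JQQ}. The entropy production rate is a sum of nonnegative contributions from the cycles:
\begin{equation}\label{ep}
\sigma=\frac12\sum_c\,(J^c-J^{c-})\rho^c .
\end{equation}
Here $c-$ is the reversal of $c$, and $\rho^c=\log(J^c/J^{c-})$ is the affinity of $c$.

Two general laws constrain the fluctuations of currents far from equilibrium. The first is the fluctuation theorem. Jia, Jiang and Qian \cite{JJQ} derived from their generalized Haldane equalities that this law is local: the net count $Z^c_t=N^c_t-N^{c-}_t$ obeys a fluctuation theorem involving only $\rho^c$, whatever the rest of the network does. Related symmetries appear in \cite{BC,PGJ}, and \cite{JWJ,QG} contain later work on circulations.

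The second law is the thermodynamic uncertainty relation. It says that a current with mean $j$ and variance $D$ per unit time satisfies $D\ge 2j^2/\sigma$. It was conjectured by Barato and Seifert \cite{BS} and proved, together with the large deviation form of \cite{PBS1}, by Gingrich, Horowitz, Perunov and England \cite{GHPE}. Since $\sigma$ is the dissipation of the whole system, it says little about a small part of a large network. Some refinements reduce $\sigma$ by optimizing over unobserved currents \cite{PLE,vdM}, but the resulting quantities still depend on the unobserved edges. For the current through one edge, $\sigma$ cannot be replaced by the irreversibility observed at that edge \cite{Gu,vdM}.

It is natural to ask whether the second law, like the first, holds cycle by cycle. Polettini, Falasco and Esposito \cite{PFE} proposed the inequality
\begin{equation}\label{pfe}
\lim_{t\to\infty}\frac{\Var Z^c_t}{|EZ^c_t|}\ge\frac{2}{|\rho^c|}.
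\end{equation}
They proved its analogue over infinitesimal time intervals, for arbitrary linear combinations of net counts. For \eqref{pfe} itself they gave numerical evidence and left the proof open, and we know of no later proof. The difficulty is that $N^c_t$ is not an additive functional of the chain. The fluctuation theorem does not settle the question either, since it governs the directions in which cycles are formed and not the regularity of their timing.

In this paper, we prove an inequality that contains both \eqref{pfe} and the usual uncertainty relation. Let $H$ be any set of edges that can be crossed in both directions. Take any current, keep only the part carried by cycles lying in $H$, and let $\sigma_H$ be the sum \eqref{ep} restricted to those cycles. We prove that the mean and variance of this part satisfy
\begin{equation}\label{main}
D\ge\frac{2j^2}{\sigma_H},
\end{equation}
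together with the corresponding large deviation bound and a version at exit times (Theorem \ref{local}). The state space may be infinite, and the transitions outside $H$ may be one-way, so that $\sigma=\infty$. Both sides of \eqref{main} can be measured by watching $H$ alone (Corollary \ref{observer}). The proof rests on a localization principle (Theorem \ref{principle}): certain convexity inequalities for generating functions of cycles survive the addition of arbitrary further cycles. It matters that we start from a current. For general linear combinations of net counts, the long-time relation fails by an arbitrarily large factor, even with $\sigma$ in place of $\sigma_H$ (Theorem \ref{counter}).

For a single cycle of length $n$, we identify the extremal chain. The time needed to form $c$ or $c-$ dominates, in the convex order, the corresponding time for the homogeneous $n$-state ring with the same affinity and mean (Theorem \ref{convex}). This is a finite-affinity counterpart of the theorems of Aldous and Shepp \cite{AS} and O'Cinneide \cite{OC} on the extremality of the Erlang law, with the length of the cycle in place of the number of states. For the stationary counting process it gives
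\begin{equation}\label{sharp}
\frac{\Var Z^c_t}{|EZ^c_t|}\ge\frac1n\coth\frac{|\rho^c|}{2n}>\frac{2}{|\rho^c|}\qquad\text{for every }t>0 .
\end{equation}
When the whole network is one ring, the long-time form of \eqref{sharp} is due to \cite{BS,PBS2}.

The last section describes consequences for statistical physics and biochemistry.

\section{Definitions of subnetworks and their currents}

In this section, we fix the setting. Throughout, $X$ is an irreducible, positive recurrent, continuous-time Markov chain on a finite or countable set $\St$, started at a state $o$. Its generator is $Q=(q_{xy})$, and $q_x=\sum_{y\ne x}q_{xy}<\infty$.

A \emph{cycle} $c=(x_1,\dots,x_n)$ is a sequence of $n\ge2$ distinct states, taken up to rotation. We also write $c$ for its set of states. Its \emph{strength} is $\gamma^c=q_{x_1x_2}\cdots q_{x_nx_1}$.

\begin{definition}
The \emph{derived chain} $Y_t$ is a list of distinct states with $Y_0=[o]$. Suppose that the list is $[y_1,\dots,y_m]$ and $X$ jumps to $y$. If $y$ is not in the list, it is appended. If $y=y_k$, the list is cut back to $[y_1,\dots,y_k]$ and the cycle $(y_k,\dots,y_m)$ is \emph{formed}. We write $N^c_t$ for the number of times $c$ is formed in $[0,t]$. The same rule applies to any finite path, and the final list is the \emph{loop erasure} of the path.
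\end{definition}

Let $\tau$ be the first return time to $o$. Since $Y_t=[o]$ whenever $X_t=o$, the counts regenerate at $\tau$, and $J^c=EN^c_\tau/E\tau$. It is classical that $J^c$ does not depend on $o$ and that $J^c/J^{c-}=\gamma^c/\gamma^{c-}$ \cite{QQ,JQQ}.

\begin{definition}
A \emph{subnetwork} is a set $H$ of pairs $\{x,y\}$ of distinct states with $q_{xy}q_{yx}>0$. We write $\Cy(H)$ for the set of cycles all of whose steps belong to $H$. A \emph{form} is a real function with $f(x,y)=-f(y,x)$, defined for $\{x,y\}\in H$. Its sum along $c\in\Cy(H)$ is denoted by $f^c$, and its \emph{local current} is
\[
Z^f_t=\sum_{c\in\Cy(H)}f^cN^c_t .
\]
We call $f$ \emph{integrable} if $\sum_{c\in\Cy(H)}|f^c|J^c<\infty$, which is automatic for finite $H$.
\end{definition}

For integrable $f$, put
\[
j_f=\sum_{c\in\Cy(H)}f^cJ^c,\qquad D_f=\frac{E(Z^f_\tau-j_f\tau)^2}{E\tau}\in[0,\infty].
\]
By the renewal reward theorem, $Z^f_t/t\to j_f$ almost surely and in $L^1$. When finite, $D_f$ is the variance in the central limit theorem for $Z^f_t$. For finite $\St$ it equals $\lim t^{-1}\Var Z^f_t$.

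\begin{definition}
The \emph{force} is the form $\rho(x,y)=\log(q_{xy}/q_{yx})$, so that $\rho^c$ is the affinity of $c$. The \emph{local entropy production rate} is
\[
\sigma_H=j_\rho=\frac12\sum_{c\in\Cy(H)}(J^c-J^{c-})\rho^c .
\]
\end{definition}

Every term of this sum is nonnegative. Thus $\sigma_H\le\sigma$, and $\sigma_H=0$ forces $j_f=0$.

\begin{example}\label{ex}
If $\St$ is finite and $H$ contains all transitions of $X$, then $\sigma_H=\sigma$, and $Z^f_t$ differs by a bounded amount from the usual current, the sum of $f$ over the jumps of $X$. If $H$ consists of the edges of a cycle $c$ of length $n\ge3$ and $f=1/n$ on each step of $c$, then $Z^f_t=Z^c_t$ and $\sigma_H=j_f\rho^c$.
\end{example}

\section{A localization principle for cycle weights}

In this section, we prove the combinatorial result that allows us to ignore the cycles outside a subnetwork. Let $V$ be a finite set. A \emph{weight} $w$ assigns a number $w_c\ge0$ to every cycle $c\subset V$.

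\begin{definition}
For $U\subset V$ and $d\in\R^V$, let
\[
\Delta_U(d,w)=\sum_{\{c_1,\dots,c_k\}}(-1)^kw_{c_1}\cdots w_{c_k}\prod_{x\in U\sm(c_1\cup\dots\cup c_k)}d_x ,
\]
where the sum runs over all sets, possibly empty, of pairwise disjoint cycles in $U$. In particular $\Delta_\emptyset=1$. Let
\[
\Omega_U(w)=\{d\in\R^V:\Delta_{U'}(d,w)>0\text{ for all }U'\subset U\}.
\]
\end{definition}

If $w_c$ is the product along $c$ of the entries of a matrix $W$ with zero diagonal, then $\Delta_U$ is the principal minor of $\diag(d)-W$ on $U$. In general it is an independence polynomial, and $\Omega_U(w)$ is a version of Shearer's region \cite{Sh,SS}.

Fix $p_1,p_2>0$ with $p_1+p_2=1$. We say that a pair of weights $(w^1,w^2)$ \emph{dominates} a weight $w$ if
\begin{equation}\label{dom}
p_1\Omega_U(w^1)+p_2\Omega_U(w^2)\subset\Omega_U(w)\qquad\text{for all }U\subset V .
\end{equation}

\begin{theorem}\label{principle}
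If $(w^1,w^2)$ dominates $w$, then $(w^1+\tilde w,w^2+\tilde w)$ dominates $w+\tilde w$ for every weight $\tilde w$.
\end{theorem}

The proof uses two lemmas. For $S\subset U$ and $x\in U$, write
\[
r^U_S=\frac{\Delta_{U\sm S}}{\Delta_U},\qquad h^U_x=\sum_{c:\,x\in c\subset U}w_c\,r^{U\sm x}_{c\sm x}.
\]
The function $h^U_x$ is defined on $\Omega_{U\sm x}(w)$ and does not depend on $d_x$. Sorting the terms of $\Delta_U$ by the cycle that covers $x$ gives
\begin{equation}\label{rec}
\Delta_U=d_x\Delta_{U\sm x}-\sum_{c:\,x\in c\subset U}w_c\Delta_{U\sm c}=(d_x-h^U_x)\Delta_{U\sm x}.
\end{equation}
To a path $(x_0,\dots,x_m)$ with $x_i\ne x_{i+1}$, we give the mass $\prod_{i=0}^m d_{x_i}^{-1}\prod_c w_c$, where $c$ runs over the cycles formed by the path, with multiplicity. The first lemma is a known consequence of the theory of heaps \cite{CF,Vi,He}. We include the short proof.

\begin{lemma}\label{paths}
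(i) For $x\in U$, we have $\Omega_U(w)=\{d\in\Omega_{U\sm x}(w):d_x>h^U_x(d,w)\}$. On $\Omega_{U\sm x}(w)$, the function $h^U_x$ is the total mass of the excursions from $x$ in $U$, with the factors $d_x^{-1}$ omitted.\\
(ii) If $d\in\Omega_U(w)$ and $\eta$ is a self-avoiding path in $U$, then the paths in $U$ with loop erasure $\eta$ have total mass $r^U_\eta$.
\end{lemma}

\begin{proof}
We use induction on $|U|$. An excursion from $x$ ends by forming $(x,y_1,\dots,y_m)$ exactly when its interior has loop erasure $(y_1,\dots,y_m)$. So (ii) for $U\sm x$ gives the interpretation of $h^U_x$. It follows that $h^{U'}_x\le h^U_x$ for $x\in U'\subset U$, and then \eqref{rec} gives the description of $\Omega_U(w)$.

If $d\in\Omega_U(w)$, the closed paths at $x$ in $U$ therefore have total mass
\[
\sum_{k\ge0}(h^U_x)^kd_x^{-k-1}=\frac1{d_x-h^U_x}=\frac{\Delta_{U\sm x}}{\Delta_U}.
\]
A path with loop erasure $(y_1,\dots,y_m)$ splits at its last visits to $y_1,\dots,y_m$ into closed paths at $y_i$ in $U\sm\{y_1,\dots,y_{i-1}\}$. Its mass is the product of the masses of these pieces. Summing over the pieces gives a telescoping product, which proves (ii).
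\end{proof}

Masses decrease as $d$ increases. Hence, by (i) and induction, $\Omega_U(w)$ is stable under increasing the coordinates of $d$.

\begin{lemma}\label{ratios}
Suppose that $(w^1,w^2)$ dominates $w$, and let $d=p_1d^1+p_2d^2$.\\
(i) If $d^k\in\Omega_{U\sm x}(w^k)$ for $k=1,2$, then $h^U_x(d,w)\le\sum_kp_kh^U_x(d^k,w^k)$.\\
(ii) If $d^k\in\Omega_U(w^k)$ for $k=1,2$ and $S\subset U$, then $\log r^U_S(d,w)\le\sum_kp_k\log r^U_S(d^k,w^k)$.
\end{lemma}

\begin{proof}
In (i) the coordinates $d^k_x$ play no role, so we may set $d^k_x=h^U_x(d^k,w^k)+\varepsilon$. Then $d^k\in\Omega_U(w^k)$, hence $d\in\Omega_U(w)$, and hence $h^U_x(d,w)<d_x$. Letting $\varepsilon\downarrow0$ proves (i).

For $S=\{x\}$ we have $\log r^U_S=-\log(d_x-h^U_x)$, so (ii) follows from (i) and the concavity of the logarithm. For general $S$, remove its points one at a time and add the inequalities.
\end{proof}

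\begin{proof}[Proof of Theorem \ref{principle}]
We can add $\tilde w$ one cycle at a time, so assume that it is supported on a single cycle $c$. If $c\not\subset U$, none of the sets in \eqref{dom} changes. Otherwise pick $x\in c$. For any weight $v$, we have $\Omega_{U\sm x}(v+\tilde w)=\Omega_{U\sm x}(v)$, and Lemma \ref{paths}(i) gives
\[
\Omega_U(v+\tilde w)=\bigl\{d\in\Omega_{U\sm x}(v):d_x>h^U_x(d,v)+\tilde w_c\,r^{U\sm x}_{c\sm x}(d,v)\bigr\}.
\]
Let $d^k\in\Omega_U(w^k+\tilde w)$ and $d=p_1d^1+p_2d^2$. Then $d\in\Omega_{U\sm x}(w)$ by \eqref{dom}. By both parts of Lemma \ref{ratios} and the inequality of arithmetic and geometric means,
\[
h^U_x(d,w)+\tilde w_c\,r^{U\sm x}_{c\sm x}(d,w)\le\sum_kp_k\Bigl(h^U_x(d^k,w^k)+\tilde w_c\,r^{U\sm x}_{c\sm x}(d^k,w^k)\Bigr)<d_x .
\]
Thus $d\in\Omega_U(w+\tilde w)$.
\end{proof}

We shall also need to know how the boundary of $\Omega_U(w)$ is reached.

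\begin{lemma}\label{boundary}
Suppose that for each nonempty $U'\subsetneq U$, some cycle $c\subset U$ with $w_c>0$ meets both $U'$ and $U\sm U'$. Then at any boundary point of $\Omega_U(w)$, we have $\Delta_U=0$ and $\Delta_{U'}>0$ for all $U'\subsetneq U$.
\end{lemma}

\begin{proof}
At a boundary point, all the $\Delta_S$ with $S\subset U$ are nonnegative and at least one vanishes. Let $U'$ be a minimal set with $\Delta_{U'}=0$. By the first equality in \eqref{rec}, $\Delta_S=0$ whenever $U'\subset S\subset U$. Suppose that $U'\ne U$. Take $c$ as in the hypothesis, $x\in c\sm U'$ and $S=U'\cup c$. Then \eqref{rec} gives $\Delta_S\le-w_c\Delta_{U'\sm c}$, which is negative by minimality. This contradiction shows that $U'=U$.
\end{proof}

\section{Local uncertainty relation for subnetworks}

In this section, we state and prove the main result and show that it does not extend to arbitrary combinations of cycles.

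\begin{theorem}\label{local}
Let $H$ be a subnetwork and $f$ a form. Assume that $f$ and $\rho$ are integrable and that $\sigma_H>0$. Then\\
(i) for every $\lambda\in\R$,
\[
\liminf_{t\to\infty}\frac1t\log Ee^{\lambda Z^f_t}\ge\lambda j_f+\frac{\lambda^2j_f^2}{\sigma_H};
\]
(ii) $D_f\ge2j_f^2/\sigma_H$;\\
(iii) if $\theta$ is the exit time from a finite set $U$ with $o\in U\ne\St$, then
\[
\Var(Z^f_\theta)\,EZ^\rho_\theta\ge2(EZ^f_\theta)^2 .
\]
\end{theorem}

\begin{remark}
By Example \ref{ex}, part (ii) contains both the usual uncertainty relation and \eqref{pfe}. The constant $2$ is optimal, as homogeneous rings of small affinity show.
\end{remark}

\subsection{Preliminaries}

Let $\alpha=\rho/2$. For a form $\mu$, define $W(\mu)_{xy}=\sqrt{q_{xy}q_{yx}}\,e^{\mu(x,y)}$ if $\{x,y\}\in H$, and $W(\mu)_{xy}=0$ otherwise. Let $w^0(\mu)_c$ be the product of the entries of $W(\mu)$ along $c$. Let $w(\mu)_c$ equal $w^0(\mu)_c$ for $c\in\Cy(H)$ and $\gamma^c$ for all other cycles. Then
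\begin{equation}\label{tilt}
w(\alpha+f)_c=\gamma^ce^{f^c}\qquad\text{for }c\in\Cy(H).
\end{equation}
We use these weights on finite subsets $V$ of $\St$.

\begin{definition}
A form $\mu$ is a \emph{mixture} of $\mu_1$ and $\mu_2$, with proportions $p_1,p_2$, if $\mu=p_1b_1\mu_1+p_2b_2\mu_2$ for some real $b_1,b_2$ with $p_1b_1^2+p_2b_2^2\le1$. A function $\Psi(d,\mu)$ is \emph{square-convex} if
\[
\Psi(p_1d^1+p_2d^2,\mu)\le p_1\Psi(d^1,\mu_1)+p_2\Psi(d^2,\mu_2)
\]
for all points $(d^k,\mu_k)$ of its domain, all proportions, and all such mixtures $\mu$.
\end{definition}

\begin{lemma}\label{key}
If $\mu$ is a mixture of $\mu_1$ and $\mu_2$, then $(w(\mu_1),w(\mu_2))$ dominates $w(\mu)$.
\end{lemma}

\begin{proof}
The difference $w(\mu)-w^0(\mu)$ is a weight that does not depend on $\mu$. By Theorem \ref{principle}, it is enough to prove the lemma for $w^0$. This is the case of an isolated subnetwork, and the argument is a Perron--Frobenius version of the idea in \cite{GHPE}.

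We use a standard fact on M-matrices \cite[Chapter 6, Theorem 2.3]{BP}. For a nonnegative matrix $W$, the following are equivalent: all principal minors of $\diag(d)-W$ are positive; $Wu<\diag(d)u$ for some positive vector $u$; all eigenvalues of $W-\diag(d)$ have negative real part.

Let $d^k\in\Omega_U(w^0(\mu_k))$, and suppose that $d=p_1d^1+p_2d^2\notin\Omega_U(w^0(\mu))$. Replacing $U$ by one of its $H$-connected components, we may assume that $W(\mu)-\diag(d)$ is irreducible on $U$ with a nonnegative Perron eigenvalue. Let $l$ and $r$ be positive left and right eigenvectors. Put $m_x=l_xr_x$ and $F_{xy}=l_xW(\mu)_{xy}r_y$. Then each row sum of $F$ equals the corresponding column sum, and
\begin{equation}\label{perron}
\sum_{x,y}F_{xy}\ge\sum_xm_xd_x .
\end{equation}
Write $\nabla v(x,y)=v_y-v_x$ and $\kappa_{xy}=\sqrt{m_xm_yq_{xy}q_{yx}}$. In what follows, unlabeled sums run over the ordered pairs of $H$ in $U$. We have $F=\kappa e^{\mu+\nabla g}$ with $g=\frac12\log(r/l)$. Since $\kappa$ is symmetric, every function $v$ satisfies
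\begin{equation}\label{gauge}
\sum\kappa\cosh(\mu+\nabla v)=\sum Fe^{\nabla(v-g)}\ge\sum F\bigl(1+\nabla(v-g)\bigr)=\sum F .
\end{equation}

Now choose positive $u^k$ with $W(\mu_k)u^k<\diag(d^k)u^k$. Multiplying the inequality at $x$ by $m_x/u^k_x$ and summing, we get
\[
\sum_xm_xd^k_x>\sum\kappa\cosh\nu_k,\qquad\text{where }\nu_k=\mu_k+\nabla\log(u^k/\sqrt m).
\]
The form $\nu=p_1b_1\nu_1+p_2b_2\nu_2$ equals $\mu+\nabla v$ for some $v$. By the Cauchy--Schwarz inequality, $\nu^2\le p_1\nu_1^2+p_2\nu_2^2$ on every edge. The function $z\mapsto\cosh\sqrt z$ is increasing and convex, so $\cosh\nu\le p_1\cosh\nu_1+p_2\cosh\nu_2$. With \eqref{gauge}, this gives $\sum_xm_xd_x>\sum F$, contradicting \eqref{perron}.
\end{proof}

By Lemmas \ref{ratios} and \ref{key}, the functions $h^U_x(d,w(\mu))$ and $\log r^U_S(d,w(\mu))$ are square-convex.

We shall use the following mixture of $\mu_1=\alpha$ and $\mu_2=\alpha+f$. For $\beta\in\R$ and small $\varepsilon>0$, take $p_2=\varepsilon$, $b_2=1+\beta$ and $b_1=\sqrt{(1-\varepsilon b_2^2)/(1-\varepsilon)}$. The resulting form is
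\begin{equation}\label{mix}
\mu_\varepsilon=\alpha+\varepsilon\Bigl((1+\beta)f-\frac{\beta^2}{4}\rho\Bigr)+O(\varepsilon^2)\rho .
\end{equation}

\begin{lemma}\label{hessian}
Let $\Psi$ be a square-convex function of finitely many coordinates of $(d,\mu)$, smooth near $(d,\alpha)$. Then for every vector $v$, form $f$ and real $\beta$,
\[
\frac{d^2}{d\lambda^2}\Big|_{\lambda=0}\Psi(d+\lambda v,\alpha+\lambda f)\ge2\beta\,\partial_f\Psi-\frac{\beta^2}{2}\,\partial_\rho\Psi ,
\]
where the directional derivatives are taken at $(d,\alpha)$.
\end{lemma}

\begin{proof}
Take $d^1=d$ and $d^2=d+\lambda v$, and use \eqref{mix} with $\lambda f$ and $\lambda\beta$ in place of $f$ and $\beta$. Differentiating the defining inequality at $\varepsilon=0$ gives
\[
\Psi(d+\lambda v,\alpha+\lambda f)-\Psi(d,\alpha)\ge\lambda(\partial_v\Psi+\partial_f\Psi)+\lambda^2\Bigl(\beta\,\partial_f\Psi-\frac{\beta^2}4\partial_\rho\Psi\Bigr).
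\]
Now compare the terms of order $\lambda^2$.
\end{proof}

\subsection{Proof of the local uncertainty relation}

We write $q+s$ for the vector $(q_x+s)_x$. The product of the rates along a path equals the product along its loop erasure times the strengths of the cycles formed. By \eqref{tilt}, Lemma \ref{paths} with $d=q+s$ and $w=w(\alpha+f)$ therefore computes Laplace transforms for $X$, weighted by $e^{Z^f}$.

\begin{proof}[Proof of Theorem \ref{local}]
(i) Let $\phi_t=E[e^{Z^f_t};X_t=o]$. Regeneration gives $\phi_{t+u}\ge\phi_t\phi_u$, and clearly $\phi_t\ge e^{-q_ot}$. Hence
\[
\Lambda(f):=\lim_{t\to\infty}\frac1t\log\phi_t=\sup_{t>0}\frac1t\log\phi_t\in(-\infty,\infty].
\]
Let $U\ni o$ be a finite set that is strongly connected by the transitions of $X$. Define $\phi^U_t$ and $\Lambda_U(f)$ in the same way, keeping only the trajectories that stay in $U$. Such sets exhaust $\St$. By monotone convergence and an exchange of suprema, $\Lambda(f)=\sup_U\Lambda_U(f)$.

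Put $s_U(\mu)=\inf\{s:q+s\in\Omega_U(w(\mu))\}$, which is a finite number. For $s>s_U(\alpha+f)$, Lemma \ref{paths} gives
\[
\int_0^\infty e^{-st}\phi^U_t\,dt=\frac{\Delta_{U\sm o}}{\Delta_U}\bigl(q+s,w(\alpha+f)\bigr)<\infty .
\]
By Lemma \ref{boundary}, the right side tends to infinity as $s\downarrow s_U(\alpha+f)$. It follows that
\begin{equation}\label{root}
\Lambda_U(f)=s_U(\alpha+f).
\end{equation}
By Lemma \ref{key}, $s_U(\mu_\varepsilon)\le(1-\varepsilon)s_U(\alpha)+\varepsilon s_U(\alpha+f)$. Taking suprema over $U$ and using $\Lambda(0)\le0$, we find
\[
\Lambda(\mu_\varepsilon-\alpha)\le\varepsilon\Lambda(f).
\]

On the other hand, $\Lambda(g)\ge j_g$ for every integrable form $g$. This follows from Jensen's inequality given $\{X_t=o\}$, because $Z^g_t/t\to j_g$ in $L^1$ and $P(X_t=o)$ has a positive limit. Apply this to $g=\mu_\varepsilon-\alpha$, divide by $\varepsilon$ and let $\varepsilon\downarrow0$. By \eqref{mix},
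\[
\Lambda(f)\ge(1+\beta)j_f-\frac{\beta^2}4\sigma_H .
\]
The choice $\beta=2j_f/\sigma_H$ gives $\Lambda(f)\ge j_f+j_f^2/\sigma_H$. Replacing $f$ by $\lambda f$ proves (i).

(ii) Write $\tau=\tau_0+\zeta$, where $\tau_0$ is the holding time at $o$ and $\zeta$ is the duration of the following excursion. For finite $U\ni o$, let $A_U$ be the event that this excursion stays in $U$. The chain leaves any finite proper subset of $\St$ almost surely, so the restriction of $-Q$ to such a set has positive principal minors. Thus $q\in\Omega_{U\sm o}(w(\alpha))$. For small $s$ and small $g$ on $U$, Lemma \ref{paths}(i) gives
\[
h^U_o\bigl(q+s,w(\alpha+g)\bigr)=q_o\,E\bigl[e^{Z^g_\tau-s\zeta};A_U\bigr].
\]
Apply Lemma \ref{hessian} to $h^U_o$, with all coordinates of $v$ equal to $j_f$. We obtain
\[
E\bigl[(Z^f_\tau-j_f\zeta)^2;A_U\bigr]\ge2\beta E[Z^f_\tau;A_U]-\frac{\beta^2}2E[Z^\rho_\tau;A_U].
\]
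Let $U\uparrow\St$, using monotone convergence on the left and dominated convergence on the right. Then
\[
E(Z^f_\tau-j_f\zeta)^2\ge\Bigl(2\beta j_f-\frac{\beta^2}2\sigma_H\Bigr)E\tau .
\]
The variable $Z^f_\tau-j_f\zeta$ has mean $j_f/q_o$ and is independent of the exponential variable $\tau_0$. Hence subtracting $j_f\tau_0$ does not change its second moment, and the left side equals $D_fE\tau$. Taking $\beta=2j_f/\sigma_H$ proves (ii).

(iii) Here $q\in\Omega_U(w(\alpha))$. For small $g$ on $U$, Lemma \ref{paths}(ii) gives
\[
Ee^{Z^g_\theta}=\sum_\eta C_\eta\,r^U_\eta\bigl(q,w(\alpha+g)\bigr).
\]
The sum is over self-avoiding paths from $o$ in $U$, and $C_\eta$ is the product of the rates along $\eta$ times the rate of leaving $U$ from its endpoint. By H\"older's inequality, $\log\sum_\eta C_\eta r^U_\eta$ is square-convex. Lemma \ref{hessian} with $v=0$ shows that $\Var Z^f_\theta\ge2\beta EZ^f_\theta-\frac12\beta^2EZ^\rho_\theta$ for every $\beta$, which implies (iii).
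\end{proof}

\begin{corollary}
In Theorem \ref{local}, let $\St$ be finite and $j_f\ne0$. Then $Z^f_t/t$ satisfies a large deviation principle with a good rate function $I$, and
\[
I(z)\le\frac{\sigma_H(z-j_f)^2}{4j_f^2}\qquad\text{for all }z\in\R .
\]
Neither $I$ nor $D_f$ depends on $o$.
\end{corollary}

\begin{proof}
The derived chain is finite and irreducible on the lists it can reach, and $Z^f_t$ is a sum over its jumps. By Perron--Frobenius theory, $t^{-1}\log Ee^{\lambda Z^f_t}$ tends to $\Lambda(\lambda f)$, which is analytic in $\lambda$ with second derivative $D_f$ at $0$. By \eqref{root} with $U=\St$, it does not depend on $o$. The G\"artner--Ellis theorem identifies $I$ as its Legendre transform, and Theorem \ref{local}(i) gives the bound.
\end{proof}

\subsection{Arbitrary combinations of circulations}

The fluctuation theorems of \cite{JJQ} hold for any family of cycles through a common state, and the short-time bound of \cite{PFE} holds for any coefficients $z_c=-z_{c-}$. The long-time relation does not hold in this generality.

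\begin{theorem}\label{counter}
For every $\varepsilon>0$, there exist a finite chain with $0<\sigma<\infty$ and coefficients $z_c=-z_{c-}$, supported on cycles through $o$, with the following property. The mean $j$ and variance $D$ per unit time of $Z_t=\sum_cz_cN^c_t$ satisfy $D\sigma<\varepsilon j^2$.
\end{theorem}

\begin{proof}
Fix $p\in(1/2,1)$ and $\delta>0$. The states are $o$ and the pairs $(i,a)\in\mathbb Z_3\times\{1,\dots,m\}$. From $(i,a)$, the chain jumps to each $(i+1,b)$ at rate $p/m$, to each $(i-1,b)$ at rate $(1-p)/m$, and to $o$ at rate $\delta$. From $o$ it jumps to each pair at rate $1/(3m)$. The stationary law is constant on the pairs, so the edges at $o$ carry no net current, and
\[
0<\sigma\le(2p-1)\log\frac p{1-p}.
\]
For a cycle $c=(o,x_0,\dots,x_k)$, let $z_c$ be $k$ times the sign of the sum of its $k$ increments $\pm1$. Set $z_c=0$ if $o\notin c$.

Let $K$ be the number of jumps between pairs before $\tau$, and $S_K$ the sum of their increments. The law of $(K,S_K,\tau)$ does not depend on $m$. Indeed, $K$ is geometric on $\{0,1,\dots\}$ with mean $1/\delta$, and $S$ is an independent biased walk. Given $K$, the time $\tau$ is a sum of one exponential variable of rate $1$ and $K+1$ of rate $1+\delta$.

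We always have $|Z_\tau|\le K$. As $m\to\infty$, the excursion is self-avoiding with probability tending to one, and on that event $Z_\tau=K\operatorname{sgn}S_K$. Hence $j$ and $D$ tend to
\[
j_\delta=\frac{E(K\operatorname{sgn}S_K)}{E\tau},\qquad D_\delta=\frac{E(K\operatorname{sgn}S_K-j_\delta\tau)^2}{E\tau},\qquad\text{where }E\tau=1+\frac1\delta .
\]
Now let $\delta\downarrow0$. We have $E(K-K\operatorname{sgn}S_K)^2\le4\delta\sum_kk^2P(S_k\le0)=O(\delta)$, and so $j_\delta=1+O(\delta)$. Conditioning on $K$ gives $E(K-\tau)^2=1/\delta+O(1)$, and $E\tau^2=O(\delta^{-2})$. The triangle inequality in $L^2$ then yields $D_\delta\to1$. It remains to choose $p$ close to $1/2$, then $\delta$ small, and then $m$ large.
\end{proof}

\section{Sharp uncertainty relation for a single cycle}

In this section, we find the chain in which a cycle is formed most regularly. Fix $c=(x_1,\dots,x_n)$ with $n\ge3$, $x_1=o$ and $\gamma^c\gamma^{c-}>0$. Let $T$ be the first time at which $c$ or $c-$ is formed. It is a return time to $o$, reached after a geometric number of returns, so $ET<\infty$.

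For nonnegative integrable random variables, $T'\cx T$ means that $E\psi(T')\le E\psi(T)$ for all convex $\psi$. This is equivalent to $ET'=ET$ together with $E(t-T')^+\le E(t-T)^+$ for all $t$, and it is preserved by independent sums \cite[Section 3.A]{SSh}.

\begin{definition}
The \emph{homogeneous ring} of speed $r>0$ is the chain on the states of $c$ that steps forward along $c$ at rate $re^{\rho^c/2n}$ and backward at rate $re^{-\rho^c/2n}$. We choose $r$ so that its forming time $T^\circ$ of $c$ or $c-$ has mean $ET$.
\end{definition}

\begin{theorem}\label{convex}
We have $T^\circ\cx T$. The two times have the same law only if $X$ is the homogeneous ring.
\end{theorem}

We need three lemmas. The first is the Laplace transform version of the decomposition by taboo probabilities in \cite{JJQ}. Let $\Gamma=\gamma^c+\gamma^{c-}$ and $L(s)=Ee^{-sT}$. Let $G(s)$ be the matrix with entries $G_{xy}(s)=\int_0^\infty e^{-st}P_x(X_t=y)\,dt$, for $x,y\in c$.

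\begin{lemma}\label{laplace}
For $s>0$,
\[
E\int_0^\infty e^{-st}\,dN^c_t=\gamma^c\det G(s),\qquad L(s)=\frac{\Gamma}{\Gamma+1/\det G(s)} .
\]
In particular, the law of $T$ is the same for all starting states on $c$.
\end{lemma}

\begin{proof}
The cycle $c$ is formed at rate $q_{x_nx_1}$ while $Y_t=[x_1,\dots,x_n]$, and at no other time. Splitting the path at its last visits to $x_1,\dots,x_n$ shows that the first expectation is $\gamma^c\prod_iG^{(i)}(s)$. Here $G^{(i)}$ is the diagonal resolvent entry at $x_i$ for the chain killed on $\{x_1,\dots,x_{i-1}\}$. Killing at $z$ changes $G_{xy}$ into $G_{xy}-G_{xz}G_{zy}/G_{zz}$. So the $G^{(i)}$ are the pivots in the Gaussian elimination of $G$, and their product is $\det G$.

The same holds for $c-$. The successive forming times of $c$ or $c-$ make up a renewal process, so $L/(1-L)=\Gamma\det G$.
\end{proof}

The next lemma removes the rest of the network. The idea is to replace each detour from the cycle, a little at a time, by a longer stay at the state where the detour begins.

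\begin{lemma}\label{removal}
There is a chain that moves only along the edges of $c$, has affinity $\rho^c$, and has a forming time $T'\cx T$. If $X$ has any other transition, then $Ee^{-sT'}<Ee^{-sT}$ for all $s>0$.
\end{lemma}

\begin{proof}
For $x\in c$, call $z\ne x$ \emph{foreign} to $x$ if it is not one of the two neighbors of $x$ on $c$. Sums $\sum'_z$ run over foreign states. For $u\in[0,1]$, define a chain $X^u$ by changing the rates out of each $x\in c$ as follows. Multiply the rates to foreign states by $u$, and then divide all the rates by a number $m_x(u)>0$. The rates out of states not on $c$ are unchanged. Let $\theta_x$ and $\theta_c$ be the hitting times of $x$ and $c$, with time $0$ allowed. Put
\[
B_{xy}(s)={\sum_z}'q_{xz}\bigl(\delta_{xy}-E_z[e^{-s\theta_c};X_{\theta_c}=y]\bigr),\qquad M_u(s)=s\diag(m(u))-Q^c+uB(s),
\]
where $Q^c$ is the generator on $c$ that keeps only the rates along the edges of $c$. Let $G^u$ be the resolvent of $X^u$ on $c$, with column $y$ divided by $m_y$. Conditioning on the first jump gives $M_uG^u=I$. The strengths of $c$ and $c-$ for $X^u$ are the original ones divided by $\prod_xm_x$. So by Lemma \ref{laplace}, the forming time for $X^u$ has Laplace transform
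\[
L_u=\frac{\Gamma}{\Gamma+\det M_u}.
\]

We choose $m$ to solve
\begin{equation}\label{ode}
m_x'(u)=-{\sum_z}'q_{xz}E^u_z\theta_x,\qquad m_x(1)=1 .
\end{equation}
To see that this is possible, note that $\beta_y=\sum'_zq_{yz}E_z\theta_c$ is finite by positive recurrence. The numbers $a_y=E^u_y\theta_x$, for $y\in c\sm x$, solve
\[
\sum_{y'\in c\sm x}M_u(0)_{yy'}a_{y'}=m_y+u\beta_y .
\]
The matrix of this system does not depend on $m$. It has a nonnegative inverse for all $u\in[0,1]$, because the ring is irreducible. Thus the sum in \eqref{ode} is affine in $m$, with nonnegative coefficients that are continuous in $u$. The equation therefore has a solution on $[0,1]$, with $m_x\ge1$. We have $X^1=X$, and we let $T'$ be the forming time for $X^0$.

By the strong Markov property, $(BG^u)_{xx}=G^u_{xx}\sum'_zq_{xz}(1-E^u_ze^{-s\theta_x})$. Hence
\[
\partial_u\log\det M_u=\tr\bigl((\partial_uM_u)G^u\bigr)=-\sum_{x\in c}G^u_{xx}\,\chi^u_x,\qquad\chi^u_x(s)={\sum_z}'q_{xz}E^u_z\bigl(e^{-s\theta_x}-1+s\theta_x\bigr),
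\]
and consequently
\begin{equation}\label{flow}
L_1-L_0=\int_0^1L_u\sum_{x\in c}(1-L_u)G^u_{xx}\,\chi^u_x\,du .
\end{equation}
Each of $L_u$, $(1-L_u)G^u_{xx}$ and $\chi^u_x/s^2$ is the Laplace transform of a nonnegative measure. Indeed, regeneration at $T$ and a direct integration give
\[
(1-L_u)G^u_{xx}=\frac1{m_x}E^u_x\int_0^Te^{-st}1_{\{X_t=x\}}\,dt,\qquad\frac{\chi^u_x(s)}{s^2}=\int_0^\infty e^{-st}{\sum_z}'q_{xz}E^u_z(\theta_x-t)^+\,dt .
\]
So $(L_1-L_0)/s^2$ is the Laplace transform of a nonnegative measure. It is also the Laplace transform of the continuous function $E(t-T)^+-E(t-T')^+$, which must then be nonnegative.

It remains to compare the means. The quantity $(1-L_u)G^u_{xx}$ is at most the $(x,x)$ cofactor of $M_u$ divided by $\Gamma$, so it is bounded for $u\in[0,1]$ and $s\le1$. Moreover, $\chi^u_x(s)/s$ is at most $|m_x'(u)|$ and tends to $0$ as $s\downarrow0$. By dominated convergence, $(L_1-L_0)/s\to0$, that is, $ET'=ET$. This proves $T'\cx T$.

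If $X$ has a transition that is not along an edge of $c$, then by irreducibility some $x\in c$ has a positive rate to a foreign state. In that case \eqref{flow} is strictly positive.
\end{proof}

The last lemma uses the discriminant of a periodic Jacobi matrix and Thouless's formula for it.

\begin{lemma}\label{ring}
Theorem \ref{convex} holds if $X$ moves only along the edges of $c$.
\end{lemma}

\begin{proof}
Write $a_i=q_{x_ix_{i+1}}$, $b_i=q_{x_{i+1}x_i}$, $k_i=\sqrt{a_ib_i}$ and $g=\prod_ik_i$. Then $\Gamma=2g\cosh(\rho^c/2)$, and Lemma \ref{laplace} gives
\[
L(s)=\frac{\cosh(\rho^c/2)}{P(s)},\qquad P(s)=\frac{\det(s-Q)+\Gamma}{2g}.
\]
For real $\varphi$, let $A_\varphi$ be the Hermitian matrix of the quadratic form $\sum_i|\sqrt{a_i}\,z_i-\sqrt{b_i}\,e^{\mathrm i\varphi/n}z_{i+1}|^2$. Its eigenvalues $e_1(\varphi),\dots,e_n(\varphi)$ are nonnegative. The expansions of $\det(s+A_\varphi)$ and $\det(s-Q)$ in cycles differ only in the two cycles of length $n$. Therefore
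\begin{equation}\label{disc}
\det(s+A_\varphi)=2g\bigl(P(s)-\cos\varphi\bigr).
\end{equation}
Using the principal logarithm, define the holomorphic function
\[
\xi(s)=\frac1{2\pi n}\int_0^{2\pi}\sum_{l=1}^n\log\bigl(s+e_l(\varphi)\bigr)\,d\varphi-\frac{\log g}n,\qquad s\in\mathbb C\sm(-\infty,0].
\]
Write $2P(s)=\omega+1/\omega$ with $|\omega|\ge1$. Since $2P-2\cos\varphi=\omega(1-e^{\mathrm i\varphi}/\omega)(1-e^{-\mathrm i\varphi}/\omega)$, we get $n\operatorname{Re}\xi=\log|\omega|\ge0$. For $s>0$ we have $P(s)>\cosh(\rho^c/2)$, so $\xi(s)>|\rho^c|/2n$ and $P=\cosh n\xi$. For $\operatorname{Im}s>0$ we have $0<\operatorname{Im}\xi<\pi$, so
\[
\operatorname{Im}\cosh\xi=\sinh(\operatorname{Re}\xi)\sin(\operatorname{Im}\xi)\ge0 .
\]
Thus $\Phi(s)=2\cosh\xi(s)-2\cosh(\rho^c/2n)$ is holomorphic off $(-\infty,0]$, is positive on $(0,\infty)$, vanishes at $0+$, and has nonnegative imaginary part on the upper half-plane. Any such function is a complete Bernstein function, and in particular the Laplace exponent of a subordinator $(S_t)$ \cite[Theorems 6.2 and 5.2]{SSV}.

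Let $T^1$ be the forming time for the homogeneous ring of speed $1$, taken independent of $S$. For that ring, the eigenvalues of $A_\varphi$ are $2\cosh(\rho^c/2n)-2\cos((\varphi+2\pi l)/n)$. By \eqref{disc}, its polynomial $P$ takes the value $\cosh n\xi$ at the point $2\cosh\xi-2\cosh(\rho^c/2n)$. Hence $Ee^{-\Phi(s)T^1}=L(s)$, and $T$ has the law of $S_{T^1}$. The conditional mean $E[S_{T^1}\mid T^1]=T^1ES_1$ has the law of $T^\circ$. Jensen's inequality now gives $T^\circ\cx T$.

Suppose that the two laws agree. Since $\det(s-Q)$ is monic, $L$ determines both $\Gamma$ and $\det(s-Q)$. So $\prod_ik_i$, $\tr Q=-\sum_xq_x$ and $\tr Q^2=\sum_xq_x^2+2\sum_ik_i^2$ are the same as for the homogeneous ring. The equality cases of the Cauchy--Schwarz and arithmetic-geometric inequalities force $q_x$ to be a constant $\bar q$ and $k_i=r$. Then $a_{i+1}=\bar q-r^2/a_i$ is an increasing function of $a_i$. A periodic orbit of an increasing map is constant, so the ring is homogeneous.
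\end{proof}

\begin{proof}[Proof of Theorem \ref{convex}]
Lemmas \ref{removal} and \ref{ring} give $T^\circ\cx T'\cx T$. If $T$ and $T^\circ$ have the same law, then all three Laplace transforms agree. By Lemma \ref{removal}, $X$ moves only along the edges of $c$, and by Lemma \ref{ring} it is homogeneous.
\end{proof}

To pass from forming times to net counts, we use the generalized Haldane equality \cite{JJQ}. It says that the direction of the cycle formed at time $T$ is independent of $T$, and is that of $c$ with probability $\gamma^c/\Gamma$. Thus $Z^c_t$ is obtained by attaching independent signs, of mean $a=\tanh(\rho^c/2)$, to the points of a renewal process with interarrival time $T$.

Let $N_t$ count the points in $(0,t]$ of the stationary version of this renewal process, and let $\tilde Z_t$ be the sum of their signs. This is the limit in law of $Z^c_{u+t}-Z^c_u$ as $u\to\infty$. A superscript $\circ$ refers to the homogeneous ring.

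\begin{corollary}\label{fano}
Let $\rho^c\ne0$. For all $t>0$ and $\lambda\in\R$,
\[
Ee^{\lambda\tilde Z_t}\ge Ee^{\lambda\tilde Z^\circ_t},\qquad\frac{\Var\tilde Z_t}{|E\tilde Z_t|}\ge\frac1n\coth\frac{|\rho^c|}{2n}.
\]
The long-time mean $j$ and variance $D$ of $Z^c_t$ satisfy $D/|j|\ge\frac1n\coth\frac{|\rho^c|}{2n}$, with equality if and only if $X$ is the homogeneous ring.
\end{corollary}

\begin{proof}
We have $j=a/ET$. When $D<\infty$, Wald's identities give
\[
D=\frac{E(Z^c_T-jT)^2}{ET}=\frac1{ET}\Bigl(1-a^2+a^2\frac{\Var T}{(ET)^2}\Bigr).
\]
On the homogeneous ring, $nZ^c_t$ is within $n$ of the net number of forward steps, so $D^\circ/|j|=\frac1n\coth\frac{|\rho^c|}{2n}$. Two variables that are comparable in the convex order and have the same finite variance have the same law. So the last assertion follows from Theorem \ref{convex}.

Let $T_1,T_2,\dots$ be independent copies of $T$. For each integer $k\ge0$,
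\[
E(N_t-k)^+=\frac{E(t-T_1-\dots-T_k)^+}{ET},
\]
since both sides have Laplace transform $L(s)^k/(s^2ET)$. Hence $N^\circ_t\cx N_t$. The first inequality follows because $E[e^{\lambda\tilde Z_t}\mid N_t]=(\cosh\lambda+a\sinh\lambda)^{N_t}$ is convex in $N_t$. We also get
\begin{equation}\label{var}
\Var\tilde Z_t=(1-a^2)EN_t+a^2\Var N_t\ge(1-a^2)\frac t{ET}+a^2\Var N^\circ_t .
\end{equation}

By \eqref{disc} with $\varphi=\pi/2$, the roots of $P$ are real and negative. So $T^\circ$ is a sum of independent exponential variables, and it has an increasing hazard rate. Given the time elapsed at $t$ since the last renewal, the counts in $(0,t]$ and $(t,t+u]$ are independent. The conditional mean of the first count is nonincreasing in that elapsed time. By the hazard rate property, that of the second is nondecreasing. The two counts therefore have nonpositive covariance, and $\Var N^\circ_t$ is subadditive in $t$. Thus $t^{-1}\Var N^\circ_t$ is at least its limit as $t\to\infty$, and the right side of \eqref{var} is at least $tD^\circ$. Since $E\tilde Z_t=jt$, this proves the second inequality.
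\end{proof}

\begin{remark}
For the whole network, the uncertainty relation for ordinary stationary currents holds at every fixed time \cite{HG}. Corollary \ref{fano} is the analogue for one cycle. We do not know whether a fixed-time version holds for every subnetwork.
\end{remark}

\section{Applications in natural sciences}

\subsection{Applications in nonequilibrium statistical physics}

Loop erasure seems to require the whole trajectory, whereas experiments usually resolve only a few states. Let $V_H$ be the set of states incident to $H$, and let $o\in V_H$. Consider an observer who sees only the visits to $V_H$, and who can tell whether each passage between two consecutive visits was a jump along $H$. The observer erases loops from the visible sequence, and counts a cycle only when all its steps were jumps along $H$.

\begin{corollary}\label{observer}
The observer's counts give the same values of $j_f$ and $\sigma_H$ as the full counts, and they satisfy parts (i) and (ii) of Theorem \ref{local}.
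\end{corollary}

\begin{proof}
Define $X'_t=X_t$ when $X_t\in V_H$. Otherwise let $X'_t$ be the sequence of states visited since the last visit to $V_H$, including that visit. This is an irreducible, positive recurrent chain on a countable set, and it contains $H$ with the same rates.

A new state can be entered only from the state that is one entry shorter. If it is in the list of the derived chain, it directly follows that state, and it is erased when that state is revisited. So a jump into a new state never forms a cycle. The cycles of $\Cy(H)$ formed by $X'$ are therefore exactly those counted by the observer, and we may apply Theorem \ref{local} to $X'$.

Cycles of length two do not contribute to local currents. For the other $c\in\Cy(H)$, Lemma \ref{laplace} gives $J^c=\gamma^c\lim_{s\downarrow0}s\det G(s)$, and the matrix $G$ is the same for $X$ and $X'$.
\end{proof}

Since $\rho^c=\log(J^c/J^{c-})$, the observer can measure every quantity in \eqref{main} without knowing any rate. A hidden clock, however precise and however much it dissipates, cannot raise the precision of a local current above what the observed cycles pay for.

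\subsection{Applications in biochemistry}

The catalytic cycle of an enzyme usually sits in a larger scheme, with inactive conformations, competing substrates and shortcuts. Suppose that the cycle has $n$ states and is driven by a chemical potential difference $\Delta\mu>0$, measured in units of thermal energy. Whatever the rest of the scheme is, Corollary \ref{fano} bounds the Fano factor of the net number of completed catalytic cycles from below by $\frac1n\coth\frac{\Delta\mu}{2n}$. For the reversible Michaelis--Menten cycle $(E,ES,EP)$, this bound is $\frac13\coth\frac{\Delta\mu}6$. Equivalently, the randomness parameter of the time between completed cycles satisfies
\[
\frac{\Var T}{(ET)^2}\ge\frac1n\coth\frac{\Delta\mu}{2n}\coth\frac{\Delta\mu}2-\frac1{\sinh^2(\Delta\mu/2)} .
\]
The right side tends to the Erlang value $1/n$ under strong driving, and to $\frac23+\frac1{3n^2}$ at equilibrium. A measured randomness parameter thus constrains the length and the driving of the catalytic cycle itself.

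\end{document}
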